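\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={155mm,230mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\sm{\smallsetminus}
\def\gdsx{g_{ds}^X}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{The double slice genus and triple cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.-G.~Kim and T.~Kim used $L^2$--signatures to prove that, for every simply
connected closed 4-manifold $X$, the $X$--double slice genus is unbounded on
algebraically doubly slice ribbon knots. We give an elementary proof of their
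theorem, including its assertion about embeddings of zero-framed surgeries.
No signatures are involved. The obstruction is a triple cup product with twisted
coefficients in $\Z_7$, and the knots are obtained by tying Borromean rings into
the bands of a Seifert surface.
\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}

A knot in $S^3$ is \emph{doubly slice} if it is the equatorial cross section of
an unknotted 2--sphere in~$S^4$. Sumners \cite{Sumners} showed that such a knot
is \emph{algebraically doubly slice}: it has a Seifert surface whose first
homology is the direct sum of two subgroups on each of which the Seifert form
vanishes. Gilmer and Livingston \cite{Gilmer-Livingston} showed that the converse
fails, even for slice knots. This paper gives a short proof that it fails by an
arbitrarily large margin, in any simply connected 4-manifold.

\subsubsection*{Conventions}
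We work with compact, connected, oriented topological manifolds and locally flat
embeddings. Homology is integral unless coefficients are shown, and $\Z_7$ is the
field with seven elements. The exterior of a knot $K$ is $E(K)$, and its
zero-framed surgery is~$M(K)$.

\subsubsection*{Double slice genus}
Livingston and Meier \cite{Livingston-Meier} introduced the double slice genus of
$K$, the least genus of an unknotted surface in $S^4$ with cross section $K$.
Orson and Powell \cite{Orson-Powell} bounded it below by Levine--Tristram
signatures. Chen \cite{Chen} used Casson--Gordon invariants to show that it is
unbounded on algebraically doubly slice ribbon knots.

Kim and Kim \cite{Kim-Kim} replaced $S^4$ by a simply connected closed
4-manifold $X$. A closed surface $F\subset X$ is a \emph{$\Z$--surface} if
$\pi_1(X\sm F)\cong\Z$. Consider all splittings $X=X_1\cup_{S^3}X_2$ and all
$\Z$--surfaces $F=F_1\cup_K F_2$, where $F_i$ is properly embedded in $X_i$ with
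boundary $K$. The least genus of such an $F$ is the \emph{$X$--double slice
genus} $\gdsx(K)$. The main theorem of \cite{Kim-Kim}, which is
Theorem~\ref{theorem:main} below, extends Chen's result to $\gdsx$.

\subsubsection*{A cup product obstruction to embedding}
Following \cite{Kim-Kim}, we call an embedding of a closed 3-manifold $M$ in a
closed 4-manifold $W$ an \emph{$H_1$--embedding} if $H_1(M)\to H_1(W)$ is
bijective.

Suppose that $H_1(M)\cong\Z$. Let $L$ be the local system with fiber $\Z_7$ on
which a chosen generator acts as multiplication by $2$. Since $2^3=1$ in $\Z_7$,
the product of three classes in $H^1(M;L)$ has untwisted coefficients, and we get
an alternating 3--form
\[
\mu_M(x,y,z)=\langle x\cup y\cup z,[M]\rangle\in\Z_7 .
\]
A subspace $U$ is \emph{isotropic} for a 3--form if the form vanishes on
$U\times U\times U$. Let $\iota(M)$ be the largest dimension of an isotropic
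subspace for $\mu_M$.

\begin{theoremalpha}\label{theorem:obstruction}
Let $M$ be a closed 3-manifold with an $H_1$--embedding in a closed 4-manifold
$W$ such that $\pi_1(W)\cong\Z$. Then, for either choice of generator,
\[
b_2(W)\ge \dim H^1(M;L)-2\,\iota(M).
\]
\end{theoremalpha}

Surfaces are converted into embeddings by the next statement. It is essentially
\cite[Theorem~B]{Kim-Kim}, and we include a short proof.

\begin{theoremalpha}\label{theorem:genus}
Let $X$ be a simply connected closed 4-manifold, and let $K$ be a knot with
$\gdsx(K)=h$. Then $M(K)$ has an $H_1$--embedding in a closed 4-manifold $W$ with
$\pi_1(W)\cong\Z$ and $b_2(W)=2h+b_2(X)$.
\end{theoremalpha}

We will see that every alternating 3--form on $\Z_7^N$ equals $\mu_{M(K)}$ for
some algebraically doubly slice ribbon knot $K$. A count shows that some forms
have no isotropic subspace of dimension much larger than $\sqrt{6N}$. For these,
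the bound in Theorem~\ref{theorem:obstruction} tends to infinity with $N$, and
the theorem of Kim and Kim follows.

\begin{theoremalpha}[{\cite[Theorem~C]{Kim-Kim}}]\label{theorem:main}
For all integers $g,n\ge0$, some algebraically doubly slice ribbon knot $K$ has
the following properties.
\begin{enumerate}
\item If $W$ is a closed 4-manifold with $\pi_1(W)\cong\Z$ and $b_2(W)\le 2g+n$,
then $M(K)$ has no $H_1$--embedding in $W$.
\item If $X$ is a simply connected closed 4-manifold with $b_2(X)=n$, then
$\gdsx(K)>g$.
\end{enumerate}
\end{theoremalpha}

\begin{remark}\label{remark:comparison}
\begin{enumerate}
\item The proof in \cite{Kim-Kim} estimates a Cheeger--Gromov
$\rho^{(2)}$-invariant of $M(K)$ in two ways. One estimate rests on an
$L^2$--dimension inequality for amenable groups in Strebel's class. The other
uses additivity under connected sum, a satellite formula, vanishing over a ribbon
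disk exterior, and the integral formula for the abelian $\rho^{(2)}$-invariant.
We keep the first step of that proof, which is to split $W$ along $M$ and apply
the Mayer--Vietoris sequence, but we need none of these tools. The reason is that
a triple product of classes extending over a 4-manifold is exactly zero, however
large the second homology of that manifold is.

\item The closest precedent for our obstruction is due to Park and Powell
\cite{Park-Powell}. They map $[M(K)]$ to the third homology of a metabelian
group, an idea they attribute to Cochran, Harvey, Orr, and Teichner. They detect
this class by triple linking numbers of curves on a Seifert surface, build
examples with Borromean rings, and find algebraically doubly slice ribbon knots
that are not doubly slice. The values of $\mu_{M(K)}$ are evaluations on a class
of this kind, and our $7=2^3-1$ is an instance of the integer in
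\cite[Theorem~B]{Park-Powell}. What we add is the inequality of
Theorem~\ref{theorem:obstruction} and the use of a generic form to make it
arbitrarily strong.

\item Untwisted triple products are known to constrain embeddings in $S^4$; see
Hillman \cite{Hillman}, Freedman and Krushkal \cite{Freedman-Krushkal}, and Niu
\cite{Niu}. The realization of all 3--forms by 3-manifolds goes back to Sullivan
\cite{Sullivan}, and a mod $p$ version using Borromean rings appears in
\cite{Niu}. The count in Lemma~\ref{lemma:count} is the one that Ol'shanskii
\cite{Olshanskii} used for alternating bilinear maps; see \cite{Feldman-Propp}
for the multilinear problem.

\item Our knot has genus at most $3(2g+n)+30$. It is selected from a finite family
by counting, whereas the knots in \cite{Kim-Kim} are explicit. We do not address
the separate result \cite[Theorem~D]{Kim-Kim} on knots whose prime power branched
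covers are homology spheres.
\end{enumerate}
\end{remark}

Section~\ref{section:forms} sets up the form $\mu_M$ and carries out the count.
Sections~\ref{section:embedding}, \ref{section:genus},
and~\ref{section:knots} contain the proofs of
Theorems~\ref{theorem:obstruction}, \ref{theorem:genus},
and~\ref{theorem:main}, in that order.

\section{Twisted triple cup products}\label{section:forms}

This section fixes the coefficients and finds forms with only small isotropic
subspaces.

Let $L$ be the local system on $S^1$ with fiber $\Z_7$ and monodromy $2$. As the
monodromy is not~$1$,
\begin{equation}\label{equation:circle}
H_*(S^1;L)=0=H^*(S^1;L).
\end{equation}
As its cube is $1$, multiplication in the fiber over the base point identifies
$L\otimes L\otimes L$ with the constant system $\Z_7$. We also write $L$ for the
pullback of this system to any space equipped with a map to $S^1$.

For a closed 3-manifold $M$, an isomorphism $H_1(M)\cong\Z$ provides such a map,
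and this defines the form $\mu_M$ of the introduction. Since $L$ has rank one,
interchanging the factors of $L\otimes L$ is the identity. Graded commutativity
of the cup product therefore makes $\mu_M$ skew-symmetric, and hence alternating,
since $7$ is odd.

\begin{lemma}\label{lemma:count}
Let $k,N\ge1$ satisfy $(k-1)(k-2)>6N$. Then some alternating 3--form on $\Z_7^N$
has no isotropic subspace of dimension $k$.
\end{lemma}

\begin{proof}
Choose an alternating 3--form uniformly at random. Restriction to a fixed
$k$--dimensional subspace $U$ is a linear surjection onto the space of
alternating 3--forms on $U$. So $U$ is isotropic with probability
$7^{-\binom k3}$. There are at most $7^{kN}$ such subspaces, and
$kN<\binom k3$. Thus the probability that at least one of them is isotropic is
less than $1$.
\end{proof}

\section{$H_1$--embeddings and isotropic subspaces}\label{section:embedding}

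Here we prove Theorem~\ref{theorem:obstruction}. Each side of $M$ in $W$
contributes one isotropic subspace.

\begin{proof}[Proof of Theorem~\ref{theorem:obstruction}]
The system $L$ extends over $W$ because $H_1(M)\to H_1(W)$ is an isomorphism.
Every class in $H_1(W)$ is represented by a loop in $M$, and this loop can be
pushed off the two-sided submanifold $M$. So every loop in $W$ has intersection
number zero with $M$. Hence $M$ separates, and $W=W_1\cup_M W_2$.

Let $U_i$ be the image of $H^1(W_i;L)\to H^1(M;L)$. A product of three classes in
$U_i$ is the restriction of a class in $H^3(W_i;\Z_7)$, and $[M]=0$ in
$H_3(W_i)$. Therefore $U_i$ is isotropic. The Mayer--Vietoris sequence
\[
H^1(W_1;L)\oplus H^1(W_2;L)\longrightarrow H^1(M;L)\longrightarrow H^2(W;L)
\]
now gives
\[
\dim H^1(M;L)\le \dim U_1+\dim U_2+\dim H^2(W;L)\le 2\,\iota(M)+\dim H^2(W;L).
\]

It remains to compute the last term. Homology and cohomology in degrees $j=0,1$
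depend only on the fundamental group and its action on the coefficients. Since
$\pi_1(W)\cong\Z$, equation~\eqref{equation:circle} gives
$H^j(W;L)=0=H_j(W;L)$ for $j=0,1$. By Poincar\'e duality, $H^3(W;L)$ and
$H^4(W;L)$ vanish too. The Euler characteristic can be computed with any rank one
local system, so $\dim H^2(W;L)=\chi(W)$. Finally, $\chi(W)=b_2(W)$ because the
other four Betti numbers of $W$ equal $1$.
\end{proof}

\section{From $\Z$--surfaces to $H_1$--embeddings}\label{section:genus}

We prove Theorem~\ref{theorem:genus} with the construction of \cite{Kim-Kim},
reading off $b_2$ from the Euler characteristic. We use the standard fact that a
locally flat, properly embedded surface in a 4-manifold has a normal bundle
extending a given one on the boundary \cite[Section~9.3]{Freedman-Quinn}.

\begin{proof}[Proof of Theorem~\ref{theorem:genus}]
Let $F=F_1\cup_KF_2$ be a $\Z$--surface of genus $h$ in $X=X_1\cup_{S^3}X_2$. The
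exterior $E_i$ of $F_i$ in $X_i$ has boundary $E(K)\cup(F_i\times S^1)$, and the
exterior of $F$ is homeomorphic to
\[
E=E_1\cup\bigl(E(K)\times[1,2]\bigr)\cup E_2 .
\]
Since $X$ is simply connected, a meridian of $K$ normally generates
$\pi_1(E)\cong\Z$, and so generates it. After changing the trivialization
$F_i\times S^1$ by a map $F_i\to S^1$, we may therefore assume that all loops in
$F_i\times\{1\}$ are trivial in $\pi_1(E)$. In particular,
$\partial F_i\times\{1\}$ is a zero-framed longitude of $K$.

Enlarge $E(K)\times[1,2]$ to $M(K)\times[1,2]$ by attaching
$D^2\times[1,2]\times S^1$ to $E$. The new boundary components are
$\widehat F_i\times S^1$, where $\widehat F_i$ is $F_i$ capped with a disk. Fill
them with $H_i\times S^1$, where $H_i$ is a handlebody bounded by
$\widehat F_i$. This gives a closed 4-manifold $W$ containing~$M(K)$.

Each of the three added pieces is a product $P\times S^1$ attached along some
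$Q\times S^1$, where $\pi_1(Q)\to\pi_1(P)$ is onto and the loops in
$Q\times\{1\}$ are already null-homotopic. Attaching such a piece changes neither
the Euler characteristic nor, by the Seifert--van Kampen theorem, the fundamental
group. So $\pi_1(W)\cong\Z$ is generated by a meridian of $K$, which makes
$M(K)\subset W$ an $H_1$--embedding, and
\[
b_2(W)=\chi(W)=\chi(E)=\chi(X)-\chi(F)=b_2(X)+2h. \qedhere
\]
\end{proof}

\section{Ribbon knots with large $X$--double slice genus}\label{section:knots}

In this last section we realize all 3--forms by knots and deduce
Theorem~\ref{theorem:main}. For a curve $c$ on a Seifert surface, $c^+$ and $c^-$
denote its two push-offs.

\begin{definition}\label{definition:admissible}
Let $S$ be a genus $N$ Seifert surface for a knot $K$, presented as a disk with
bands $A_1,B_1,\dots,A_N,B_N$. Let $a_1,b_1,\dots,a_N,b_N$ be the basis of
$H_1(S)$ given by the oriented cores of the bands. We call $S$ \emph{admissible}
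if the following hold.
\begin{enumerate}
\item For all $i$ and $j$,
\[
\lk(a_i^+,a_j)=\lk(b_i^+,b_j)=0,\qquad
\lk(a_i^+,b_j)=2\delta_{ij},\qquad \lk(b_i^+,a_j)=\delta_{ij}.
\]
\item Cutting the $N$ bands $B_i$ turns $K$ into an unlink of $N+1$ components.
\end{enumerate}
\end{definition}

The knot $K$ is then algebraically doubly slice by (1) and ribbon by (2).
Admissible surfaces exist for every $N\ge1$. Indeed, the usual genus one surface
for $9_{46}$ has two unknotted, untwisted bands and Seifert matrix
$\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$, and we can take the
boundary connected sum of $N$ copies of it.

Let $S$ be admissible, and cap it off to a closed surface
$\widehat S\subset M(K)$. Let $Y$ be the complement of a thin open bicollar of
$\widehat S$, and let $i_\pm\colon\widehat S\to Y$ be the push-offs. We define
$L$ on $M(K)$ by the map to $S^1$ that sends $Y$ to the base point and wraps the
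bicollar once around the circle. Then $L$ is the constant system $\Z_7$ on $Y$,
so a class in $H^1(M(K);L)$ can be evaluated on any loop in $Y$. We choose the
direction of wrapping so that the Mayer--Vietoris sequence reads
\begin{equation}\label{equation:MV}
\cdots\longrightarrow H^q(M(K);L)\longrightarrow H^q(Y;\Z_7)
\xrightarrow{\ i_+^*-2i_-^*\ }H^q(\widehat S;\Z_7)\longrightarrow\cdots .
\end{equation}
Let $\eta_j\subset Y$ be a small loop around the band $B_j$, oriented so that
$\lk(\eta_j,b_j)=1$.

\begin{lemma}\label{lemma:coordinates}
The map $H^1(M(K);L)\to\Z_7^N$ given by
$x\mapsto(x(\eta_1),\dots,x(\eta_N))$ is an isomorphism.
\end{lemma}

\begin{proof}
In degree $0$ the map $i_+^*-2i_-^*$ is multiplication by $-1$. So
\eqref{equation:MV} identifies $H^1(M(K);L)$ with the kernel of $i_+^*-2i_-^*$
in degree $1$.

Up to homotopy, $Y$ is $S^3\sm S$ with a 2--cell attached along a longitude, and
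this longitude bounds a parallel copy of $S$. Thus $H_1(Y)\cong H_1(S^3\sm S)$.
By Alexander duality, each class in $H^1(Y;\Z_7)$ has a unique expression
\[
x=\sum_{j=1}^N\bigl(u_j\lk(-,a_j)+x_j\lk(-,b_j)\bigr),\qquad u_j,x_j\in\Z_7,
\]
and then $x(\eta_j)=x_j$. From Definition~\ref{definition:admissible}(1) and the
identity $\lk(c^-,d)=\lk(d^+,c)$ we get
\[
x(a_j^+)-2x(a_j^-)=2x_j-2x_j=0,\qquad
x(b_j^+)-2x(b_j^-)=u_j-4u_j=-3u_j .
\]
Hence $x$ lies in the kernel exactly when all the $u_j$ vanish.
\end{proof}

Using these coordinates, we regard $\mu_{M(K)}$ as a form $\mu_S$ on $\Z_7^N$.
Let $e_1,\dots,e_N$ be the coordinate functions. Thus
$(e_i\wedge e_j\wedge e_k)(x,y,z)$ is the determinant formed from the $i$th,
$j$th, and $k$th coordinates of $x$, $y$, and $z$.

We will modify $S$ using the following model. Let
$\beta=(\sigma_1\sigma_2^{-1})^3$, a pure 3--braid whose closure is the Borromean
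rings. Let $C$ and $C'$ be the exteriors in $D^2\times I$ of the trivial 3--braid
and of $\beta$. Identify $\partial C$ with $\partial C'$ using the zero framings
of the strands, and put $T=C'\cup -C$. Gluing only along the part in
$\partial(D^2\times I)$ gives the exterior of the Borromean rings. Gluing the
remaining three pairs of annuli amounts to filling in solid tori in which the
zero-framed longitudes bound disks. So $T$ is the zero-framed surgery on the
Borromean rings, which is well known to be the 3--torus.

The meridians $m_1,m_2,m_3$ of the strands form a basis of both $H_1(C)$ and
$H_1(T)$. The cohomology ring of the 3--torus is an exterior algebra, so there is
a fixed sign $\epsilon=\pm1$ such that
\begin{equation}\label{equation:torus}
\langle x\cup y\cup z,[T]\rangle
=\epsilon\det\bigl(x(m_s),\,y(m_s),\,z(m_s)\bigr)_{s=1,2,3}
\qquad\text{for } x,y,z\in H^1(T;\Z_7).
\end{equation}

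\begin{lemma}\label{lemma:move}
Let $S$ be an admissible surface of genus $N$, and let $1\le i<j<k\le N$. Then
there is an admissible surface $S'$ of genus $N$ with
\[
\mu_{S'}=\mu_S+\epsilon\, e_i\wedge e_j\wedge e_k .
\]
\end{lemma}

\begin{proof}
Take small balls around short pieces of $B_i$, $B_j$, and $B_k$, and join them by
two tubes in $S^3\sm S$. We obtain a ball, which we may assume misses every
$\eta_l$. Identify it with $D^2\times I$, preserving orientation, so that it
meets $S$ in three thin untwisted strips whose cores are the strands of the
trivial braid and run along $b_i$, $b_j$, and $b_k$ in the positive direction.
Then $C\subset Y$, and $m_1,m_2,m_3$ are homologous in $Y$ to
$\eta_i,\eta_j,\eta_k$.

Replace the three strips by zero-framed strips along $\beta$. Call the new
surface $S'$ and its boundary $K'$. The framings and pairwise linking numbers of
$\beta$ are zero, so the Seifert matrix is unchanged. Only the bands $B_i$,
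$B_j$, and $B_k$ have been altered, so the link obtained by cutting all the
$B_l$ is also unchanged. Hence $S'$ is admissible.

The manifold $M(K')$ is obtained from $M(K)$ by replacing $C$ with $C'$. Let $Z$
be the space obtained by gluing $C'$ to $M(K)$ along $\partial C'=\partial C$,
without removing $C$. Then $Z$ contains $M(K)$, $M(K')$, and $T$, and
\begin{equation}\label{equation:classes}
[M(K')]=[M(K)]+[T]\quad\text{in } H_3(Z).
\end{equation}
Extend the map $M(K)\to S^1$ over $Z$ by sending $C'$ to the base point. The
resulting system $L$ is constant on $T$, and on $M(K')$ it is the system defined
by $S'$.

We have $Z=M(K)\cup_CT$, and $H^1(T;\Z_7)\to H^1(C;\Z_7)$ is an isomorphism. By
the Mayer--Vietoris sequence, every $x\in H^1(M(K);L)$ extends to a class
$\bar x\in H^1(Z;L)$. Let $(x_1,\dots,x_N)$ be the coordinates of $x$. The
restriction of $\bar x$ to $M(K')$ has these same coordinates, since the loops
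$\eta_l$ are common to both manifolds. The restriction of $\bar x$ to $T$ takes
the values $x_i,x_j,x_k$ on $m_1,m_2,m_3$. Given three classes $x,y,z$, evaluate
$\bar x\cup\bar y\cup\bar z$ on \eqref{equation:classes}. By
\eqref{equation:torus}, the result is
\[
\mu_{S'}(x,y,z)=\mu_S(x,y,z)+\epsilon\,(e_i\wedge e_j\wedge e_k)(x,y,z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $r=2g+n$ and $N=3r+30$. Since
\[
(r+14)(r+13)=r^2+27r+182>18r+180=6N,
\]
Lemma~\ref{lemma:count} provides an alternating 3--form $\mu$ on $\Z_7^N$ with no
isotropic subspace of dimension $r+15$.

Start with any admissible surface $S_0$ of genus $N$. As the coefficients lie in
$\Z_7$, the alternating form $\mu-\mu_{S_0}$ is a sum of forms
$\epsilon\,e_i\wedge e_j\wedge e_k$ with $i<j<k$, each repeated at most six
times. Applying Lemma~\ref{lemma:move} once for each summand, we reach an
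admissible surface $S$ with $\mu_S=\mu$. Its boundary $K$ is algebraically doubly
slice and ribbon, and
\[
\dim H^1(M(K);L)=N,\qquad \iota(M(K))\le r+14 .
\]
If $M(K)$ has an $H_1$--embedding in a closed 4-manifold $W$ with
$\pi_1(W)\cong\Z$, then Theorem~\ref{theorem:obstruction} gives
\[
b_2(W)\ge (3r+30)-2(r+14)=r+2>2g+n .
\]
This proves (1). If $b_2(X)=n$ and $\gdsx(K)\le g$, then
Theorem~\ref{theorem:genus} produces such a $W$ with $b_2(W)\le 2g+n$. Thus (1)
implies (2).
\end{proof}

\end{document}
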